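\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Bld}{\mathrm{Bld}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{abstract}
We prove that isomorphism of locally finite affine buildings of rank $3$ is Borel bireducible with the universal countable Borel equivalence relation. These buildings are therefore exactly as hard to classify as finitely generated groups. In higher rank Tits's classification leaves only countably many, so this determines the complexity for every irreducible affine type. The result persists when the residues are prescribed. It holds in type $\tilde A_2$ for every finite projective plane. For all sufficiently large finite polygons with compatible parameters, it holds for every diagram which has no rank $3$ residues of spherical type and contains a triangle of finite labels.
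\end{abstract}

\title{The Borel complexity of locally finite Tits buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Tits classified the thick irreducible affine buildings of rank at least $4$ \cite{tits_affine,weiss}. The locally finite ones come from simple algebraic groups over local fields, and they form a countable list. In rank $3$ the situation is very different. Ronan \cite{ronan} gave a free construction of the buildings with no rank $3$ residues of spherical type, in which the rank $2$ residues can be chosen at will, and he concluded that affine buildings of rank $3$ cannot be classified.

Borel reducibility gives such claims a precise meaning. Paolini and Quadrellaro \cite{PQ} recently proved that, for the diagrams covered by Ronan's construction which have a label other than $2$, the countable buildings are Borel complete. Their buildings have infinite panels, and the complexity is stored in a single infinite residue of rank $2$. At that level of generality one does not see the line drawn by Tits and Ronan. Countable fields are Borel complete \cite{FS}, and hence so are countable projective spaces, although Tits's classification applies to them. The line should appear for \emph{locally finite} buildings, which are also the ones that matter in geometric group theory. Here a spherical residue holds only finitely much information, so any complexity must come from the way the residues are glued together.

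Isomorphism of locally finite buildings is always Borel reducible to the universal countable Borel equivalence relation $E_\infty$. We call a relation \emph{universal} if it is Borel bireducible with $E_\infty$. Isomorphism of finitely generated groups is an example \cite{TV}. A universal relation has no complete real-valued Borel invariant, and it is not Borel reducible to any hyperfinite or treeable relation \cite{JKL}. Our main theorem says that the upper bound is attained, even when the residues are fixed in advance.

\begin{theorem*}
There is an absolute constant $q_0$ such that isomorphism is universal on each of the following classes of thick locally finite buildings.
\begin{enumerate}[(1)]
\item The buildings of type $\tilde A_2$ whose rank $2$ residues are all isomorphic to $\Pi$ or to its dual, where $\Pi$ is any finite projective plane.
\item The buildings of type $D$ whose panel sizes and finite rank $2$ residues are prescribed by a compatible family (Definition~\ref{def:family}). Here $D$ is any Coxeter diagram with no rank $3$ residues of spherical type which has three vertices pairwise joined by finite labels, one of them with parameter at least $q_0$.
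\end{enumerate}
Consequently, for an irreducible affine diagram $D$, isomorphism of thick locally finite buildings of type $D$ is universal if $D$ has rank at most $3$, while it has countably many classes if $D$ has rank at least $4$.
\end{theorem*}

In rank $3$, clause (2) covers all compatible triples of finite thick polygons of Euclidean or hyperbolic type, with finitely many exceptions. Apart from those in clause (1), we do not decide the exceptional triples. Some hypothesis on $D$ is needed in (2), since a right-angled building is determined by its parameters \cite{HP}. We also show that quasi-isometry of affine buildings of rank $3$ is universal (Corollary~\ref{cor:qi}).

Uncountable families of locally finite buildings have long been known, see \cite{ronan,vm_triangle} for the affine case and \cite{GP} for the hyperbolic case. The closest earlier work is that of Barr\'e and Pichot \cite{BP1,BP2}, who study the space of $\tilde A_2$-buildings from the generic and dynamical points of view by prescribing local invariants. To our knowledge, universality was not known for any diagram with finite labels.

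The proof has three components. Ronan's construction grows a building from a base chamber, whereas a reduction from $E_\infty$ has to respect the action of a free group. So we first develop a free construction which grows a building from an infinite convex tree. Adding stars of vertices one at a time is a familiar method \cite{ronan,BB}; the point here is to order the vertices by their $\mathrm{CAT}(0)$ distance from the tree. Secondly, we find a local feature which can be placed at chosen points near the tree and avoided everywhere else. In type $\tilde A_2$ this is a sign attached to balls of radius $2$, in the spirit of Tits's two spheres of radius $2$ over the Fano plane \cite{tits_spheres}. Finally, we pass to arbitrary rank by a relative form of Ronan's construction.

\section{Preliminaries}

We refer to \cite{vm} for generalised polygons, to \cite{AB,ronan_book} for buildings and to \cite{BH} for $\mathrm{CAT}(0)$ geometry.

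\subsection{Generalised polygons}

For $2\leq m<\infty$, a \emph{generalised $m$-gon} is a bipartite graph of diameter $m$ and girth $2m$. It is \emph{thick} if all valencies are at least $3$. In that case the valency is constant on each of the two classes, say $q+1$ and $q'+1$, and $q,q'$ are the \emph{parameters}. Projective planes are the thick generalised $3$-gons. We write $\Aut(\Pi)$ for the group of all graph automorphisms of $\Pi$.

\begin{fact}\label{fact:polygons}
Let $\Pi$ be a finite thick generalised $m$-gon with $m\geq 3$.
\begin{enumerate}[(i)]
\item We have $m\in\{3,4,6,8\}$, and each parameter is at most the cube of the other (Feit--Higman, Higman, Haemers--Roos; see \cite[\S1.7]{vm}).
\item If $m\leq 4$, then in a proper thick sub-$m$-gon some parameter is at most half of the corresponding parameter of $\Pi$ (Bruck's theorem for $m=3$, and \cite[2.2.1]{PT} for $m=4$).
\end{enumerate}
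\end{fact}

The next lemma uses the standard bound by generating sets, as in \cite{miller}.

\begin{lemma}\label{lem:aut}
There is a constant $q_*$ with the following property. If $\Pi,\Pi'$ are finite thick generalised polygons of diameter at least $3$ with a common parameter $q\geq q_*$, then $2\,|\Aut(\Pi)|\,|\Aut(\Pi')|<q!$.
\end{lemma}

\begin{proof}
Let $\Pi$ be an $m$-gon with $n$ vertices. Fix pointwise a $2m$-cycle, and one further neighbour of each of two adjacent vertices on it. This involves at most $18$ vertices. The subgraph fixed by their stabiliser is a sub-$m$-gon with two adjacent vertices of valency at least $3$, so it is thick. As long as this subgraph is not $\Pi$, fix one more vertex outside it. We obtain a strictly increasing chain of thick sub-$m$-gons.

If $m\leq4$, then some parameter at least doubles at each step. Suppose that $m\geq6$, and let $\Lambda\subsetneq\Lambda'$ be consecutive terms. For one of the two classes, every vertex $a\in\Lambda$ of that class begins a path $a,b,a'$ in $\Lambda'$ with $b\notin\Lambda$. A path of length less than $m$ with both ends in $\Lambda$ lies in $\Lambda$. Hence the vertices $a'$ are distinct and lie outside $\Lambda$, and the size of this class at least doubles.

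In both cases the chain has at most $2\log_2n$ steps, so $|\Aut(\Pi)|\leq n^{18+2\log_2 n}$. Since $n\leq 2(q^3+1)^8$, we get $\log|\Aut(\Pi)|=O(\log^2q)$, and likewise for $\Pi'$.
\end{proof}

\begin{lemma}\label{lem:tree}
Let $\Pi$ be a generalised $m$-gon. Let $T$ be a rooted tree of diameter at most $2m-1$, whose two classes are matched with those of $\Pi$ and whose valencies do not exceed those of $\Pi$. Send the root to any vertex of the right class. Proceeding outwards, send the children of each vertex, in any injective way, to neighbours of its image other than the image of its parent. The resulting map $T\to\Pi$ is injective.
\end{lemma}

\begin{proof}
A non-backtracking walk of positive length less than $2m$ in $\Pi$ is not closed.
\end{proof}

\subsection{Chamber systems and buildings}

Let $D=(m_{st})_{s,t\in S}$ be a Coxeter diagram of finite rank, with Coxeter group $W$. A \emph{chamber system} is a set with a partition into \emph{$s$-panels} for each $s\in S$. For $I\subseteq S$, an \emph{$I$-residue} is a class of the equivalence relation generated by the panels with types in $I$. We regard an $\{s,t\}$-residue as the bipartite graph whose vertices are its panels and whose edges are its chambers. The system has \emph{type $D$} if this graph is always a generalised $m_{st}$-gon, or a tree without leaves when $m_{st}=\infty$.

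All our buildings are thick. A building is \emph{locally finite} if its panels are finite. Isomorphisms preserve types unless we say otherwise. We say that $D$ has \emph{no rank $3$ residues of spherical type} if $W_I$ is infinite whenever $|I|=3$.

\begin{definition}\label{def:family}
A \emph{compatible family} $\mathcal F$ for $D$ consists of the following data:
\begin{enumerate}[(i)]
\item an integer $q_s\geq2$ for each $s\in S$, called the \emph{parameter} of $s$;
\item for all $s\neq t$ with $m_{st}<\infty$, a finite generalised $m_{st}$-gon $\Pi_{st}$ whose classes are labelled $s$ and $t$ and have valencies $q_s+1$ and $q_t+1$.
\end{enumerate}
We write $\Bld(D,\mathcal F)$ for the standard Borel space of buildings of type $D$ with chamber set $\mathbb N$ in which the $s$-panels have size $q_s+1$ and the $\{s,t\}$-residues with $m_{st}<\infty$ are isomorphic to $\Pi_{st}$.
\end{definition}

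A connected chamber system is \emph{simply $2$-connected} if every closed gallery can be contracted by repeatedly replacing a subgallery inside a rank $2$ residue by another one inside that residue with the same ends.

\begin{fact}[{\cite{tits_local}, \cite[Ch.~4]{ronan_book}}]\label{fact:local}
Suppose that $D$ has no rank $3$ residues of spherical type. A connected chamber system of type $D$ is a building if and only if it is simply $2$-connected. In rank $3$, a simply connected $2$-dimensional simplicial complex with typed vertices is a building of type $D$ if its vertex links are generalised polygons of the diameters specified by $D$.
\end{fact}

\begin{fact}[{\cite{tits_affine}, \cite[Ch.~28]{weiss}}]\label{fact:classification}
Every locally finite building of irreducible affine type and rank at least $4$ is the Bruhat--Tits building of a simple algebraic group over a local field. There are countably many of these up to isomorphism.
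\end{fact}

\subsection{Borel reducibility}

A \emph{Borel reduction} of an equivalence relation $E$ to another one $E'$ is a Borel map $\phi$ such that $x\mathrel Ey$ if and only if $\phi(x)\mathrel{E'}\phi(y)$.

\begin{fact}[{\cite{DJK,JKL}}]\label{fact:borel}
For a finitely generated non-abelian free group $F$, the orbit relation of the shift action $(gx)(h)=x(g^{-1}h)$ on $2^F$ is universal. Isomorphism of connected locally finite graphs is Borel reducible to it.
\end{fact}

Finitely many edge colours can be coded into a graph, so the upper bound applies to locally finite chamber systems. It remains to reduce the shift to isomorphism of buildings. We first turn the shift into a problem about coloured trees.

\begin{notation}\label{not:tree}
Let $\mathbb T$ be the universal cover of the graph $K_{3,3}$. It is a trivalent tree with a bipartition into black and white vertices. Let $F$ be the deck group, which is free of rank $4$. Number the vertices of $K_{3,3}$ from $1$ to $6$ and fix $t_0\in\mathbb T$ over the vertex $6$. For $x\in2^F$, put $c_x(gt_0)=6+x(g)$, and put $c_x(t)=j$ if $t$ lies over $j\leq5$.
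\end{notation}

\begin{lemma}\label{lem:colour}
An automorphism $\psi$ of $\mathbb T$ satisfies $c_y\circ\psi=c_x$ if and only if $\psi\in F$ and $y=\psi x$.
\end{lemma}

\begin{proof}
If $c_y\circ\psi=c_x$, then $\psi$ commutes with the projection to the simple graph $K_{3,3}$, so it is a deck transformation. The rest follows from the definitions.
\end{proof}

\section{Buildings of rank 3}\label{sec:rank3}

In this section $S=\{1,2,3\}$, all labels are finite, $W$ is infinite, and $\mathcal F$ is a compatible family. We view buildings as simplicial complexes. For $\{i,j,k\}=S$, a vertex of type $i$ is a $\{j,k\}$-residue, and an edge with endpoints of types $i,j$ is a $k$-panel. Put $m_i=m_{jk}$ and $\Pi_i=\Pi_{jk}$. We identify the vertices of a link $\lk(v)$ with the neighbours of $v$, and give the vertices of $\Pi_i$ types accordingly. Thus a vertex of type $j$ in $\Pi_i$ has valency $q_k+1$.

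We may assume that $m_1\leq m_2\leq m_3$, so that $m_2\geq3$. We treat two cases.
\begin{enumerate}[(A)]
\item The $\Pi_i$ are copies of one projective plane of order $q$. Its points and lines have types $2,3$ in $\Pi_1$, types $1,3$ in $\Pi_2$, and types $2,1$ in $\Pi_3$, respectively.
\item We have $2\,|\Aut(\Pi_2)|\,|\Aut(\Pi_3)|<q_1!$.
\end{enumerate}

\subsection{The core}

Define $(n_1,n_2,n_3)$ to be $(3,3,3)$ if $m_1\geq3$, to be $(2,4,4)$ if $m_1=2$ and $m_2\geq4$, and to be $(2,3,6)$ otherwise. Then $n_i\leq m_i$ for all $i$. Let $\tau$ be a Euclidean triangle with angle $\pi/n_i$ at its vertex of type $i$, and let $\delta$ be its diameter. We use this Euclidean shape even when $D$ is hyperbolic.

All complexes below are made of copies of $\tau$, glued along sides so that types match, and they carry the path metric. Each has a \emph{folding} onto $\tau$, which preserves types and lengths of paths.

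\begin{construction}\label{con:core}
Put $i_0=1$ in case (A) and $i_0=2$ in case (B). Tile the plane by reflected copies of $\tau$ and fix a class of parallel walls. The direction perpendicular to them is that of a translation of the tiling. Hence the vertices and the midpoints of edges lie on a discrete family of lines with this direction. Let $\lambda_0$ be one of these lines which contains a vertex of type $i_0$, and therefore a periodic sequence of such vertices.

Let $\lambda$ be parallel to $\lambda_0$ at a small distance $\varepsilon$, where $0<\varepsilon<\delta/2$. We choose $\varepsilon$ so that $\lambda$ contains no midpoint of an edge, every vertex is at distance at least $\varepsilon$ from $\lambda$, and the closed $\varepsilon$-ball around any vertex lies in its open star.

Let $\sigma\subseteq\lambda$ be a segment of length $L$ joining two walls of our class. Let $Y$ be the strip formed by the triangles which $\sigma$ crosses, consecutive ones being glued along their common side. Near each end of $\sigma$ choose seven vertices of $Y$ of type $i_0$ lying on $\lambda_0$, whose projections to $\sigma$ are more than $3\delta$ apart. They can be found within a distance $C$ of that end, where $C$ does not depend on $L$. We fix $L>4(C+\delta)$.

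Now take one copy of $Y$ for each edge of $\mathbb T$. At each black vertex, glue the three incident copies along the side containing the initial point of $\sigma$. At each white vertex, do the same with the terminal point. Call the resulting complex $X_0$, and let $K\subseteq X_0$ be the union of the copies of $\sigma$. We identify $K$ with $\mathbb T$, its edges having length $L$.

For each vertex $t$ of $\mathbb T$ select an incident edge, in an $F$-invariant way. In the corresponding copy of $Y$, let $v_1(t),\dots,v_7(t)$ be the seven chosen vertices near $t$. We call these vertices the \emph{candidates}.
\end{construction}

The triangles of $X_0$ are glued in the pattern of a tree. Thus $X_0$ is simply connected and its links are finite trees. The group $F$ acts on $X_0$, and it acts freely on vertices because their stabilisers are finite.

\begin{definition}\label{def:stage}
A \emph{stage} is a simply connected complex $X\supseteq X_0$ whose vertices are divided into \emph{complete} and \emph{open} ones, such that:
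\begin{enumerate}[(i)]
\item the link of a complete vertex of type $i$ is a copy of $\Pi_i$, and the link of an open vertex is a finite tree;
\item every $k$-panel lies in at most $q_k+1$ triangles;
\item an edge lying in more than one triangle meets $K$ or has a complete endpoint.
\end{enumerate}
We write $f=f_X$ for the distance from $K$ in $X$.
\end{definition}

The complex $X_0$, with all vertices open, is a stage.

\begin{lemma}\label{lem:cat}
Every stage $X$ is a $\mathrm{CAT}(0)$ simplicial complex in which $K$ is isometrically embedded and convex. We have $f\geq\varepsilon$ on vertices, with equality at the candidates. No vertex is adjacent to two candidates.
\end{lemma}

\begin{proof}
A cycle in a link of type $i$ has angular length at least $2m_i\pi/n_i\geq2\pi$. So $X$ is $\mathrm{CAT}(0)$ by the link condition \cite[II.5]{BH}. The folding shows that edges are geodesics, so they are determined by their endpoints. Since links have no double edges, $X$ is simplicial.

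The tree $K$ avoids the vertices and crosses edges without turning. At a branch point its three segments are perpendicular to the same edge. Hence the arcs of $K$ are local geodesics, and so geodesics. The statement on $f$ follows by folding. Finally, two candidates are at distance greater than $3\delta-2\varepsilon>2\delta$.
\end{proof}

\subsection{The free completion}

We enlarge a stage by turning the link of an open vertex into a polygon. This is possible as long as that link is a small tree, and the next lemma explains why it stays small.

\begin{lemma}\label{lem:angle}
Let $w$ be an open vertex of type $i$ in a stage. Suppose that $f(v)\leq f(w)$ for all complete vertices $v$. Then any two non-leaves of $\lk(w)$ are at most $n_i$ edges apart. If $f(v)<f(w)$ for all complete $v$, then they are at most $n_i-1$ edges apart.
\end{lemma}

\begin{proof}
A non-leaf is an edge $e$ at $w$ lying in more than one triangle. By Definition~\ref{def:stage}(iii), there is $z\in e\setminus\{w\}$ with $f(z)\leq f(w)$. Under the second hypothesis we may take $f(z)<f(w)$. Put $\kappa=(f(w)-f(z))/d(w,z)$.

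For small $u>0$, let $z_u$ be the point of $e$ at distance $u$ from $w$. Let $p_u$ be its projection to $K$, and let $\theta_u$ be the angle at $w$ between $e$ and $[w,p_u]$. The convexity of $f$ and the $\mathrm{CAT}(0)$ law of cosines give
\[
f(w)-u\kappa\ \geq\ f(z_u)\ \geq\ d(w,p_u)-u\cos\theta_u\ \geq\ f(w)-u\cos\theta_u .
\]
Thus $\cos\theta_u\geq\kappa$. As $u\to0$, the point $p_u$ tends to the projection $p$ of $w$. Hence $e$ makes an angle at most $\pi/2$ with $[w,p]$, and less than $\pi/2$ if $\kappa>0$.

So two non-leaves are at distance at most $\pi$ in $\lk(w)$, and less than $\pi$ under the second hypothesis. The edges of $\lk(w)$ have length $\pi/n_i$.
\end{proof}

\begin{construction}\label{con:step}
Let $X$ be a stage and let $Z$ be a set of open vertices of the same type $i$. For each $w\in Z$, suppose we are given a type-preserving injective graph morphism $\iota_w\colon\lk(w)\to\Pi_i$. We \emph{complete} $Z$ by gluing, for each $w\in Z$, the cone over $\Pi_i$ to $X$ along the cone over $\lk(w)$. Thus every edge of $\Pi_i$ outside the image of $\iota_w$ gives a new triangle at $w$, whose side opposite $w$ is new. The vertices of $Z$ are declared complete and the new vertices open.

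The resulting complex $X'$ is a stage. Indeed, it is simply connected because we glue cones along cones. Distinct vertices of $Z$ are not adjacent, so they do not affect each other's links. A complete neighbour of $w$ already has full valency in $\lk(w)$, so it lies in no new triangle. The link of an old open neighbour of $w$ only gains leaves, and the link of a new vertex is a star. Finally, an edge whose number of triangles changes to more than one has an endpoint in $Z$.
\end{construction}

The new triangles create shortcuts, so $f_{X'}\leq f_X$ on $X$ and the inequality may be strict. The following lemma controls these shortcuts.

\begin{lemma}\label{lem:monotone}
In Construction~\ref{con:step}, suppose that $f_X\geq r$ on all open vertices of $X$. Let $u$ be a vertex of $X'$. Then either $u\in X$ and $f_{X'}(u)=f_X(u)$, or $f_{X'}(u)>r$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a shortest path from $K$ to $u$ in $X'$. If $\gamma\subseteq X$, then the first alternative holds. Otherwise let $z$ be the point at which $\gamma$ first leaves $X$. Then
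\[
f_{X'}(u)=f_X(z)+d_{X'}(z,u),
\]
and $z$ lies on a new triangle. The old vertices of a new triangle are open in $X$. So we are done if $z$ is a vertex.

Suppose that $z$ is interior to an old edge $vw$. Then $f_X(v),f_X(w)\geq r$, and $\gamma$ leaves this edge transversally. Put $a=\min\{d(z,v),d(z,w)\}$. We claim that $d_{X'}(z,u)\geq a$, with equality only if $z$ is the midpoint of $vw$.

To see this, fold $[z,u]$ onto $\tau$, keeping the same names for the images. If the folded path ends at $v$ or $w$, then it is longer than $a$, because it starts transversally. Suppose that it ends at the third vertex $y$ and that $|zy|\leq a$. Comparing angles in the triangles $zvy$ and $zwy$, we see that the angle of $\tau$ at $y$ is at least the sum of the other two. Since $\tau$ is not obtuse, equality holds and $|zy|=|zv|=|zw|$. This proves the claim.

Now $r\leq f_X(z)+a$, so we are done unless $z$ is the midpoint. In that case $z\notin K$. The geodesic $\gamma$ leaves $z$ transversally to $vw$, so it also arrives transversally. Therefore $r\leq f_X(v)<f_X(z)+a\leq f_{X'}(u)$.
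\end{proof}

\begin{construction}\label{con:process}
Starting from $X_0$, we proceed in rounds. At the start of a round, let $r$ be the least value of $f$ on open vertices. The round consists of three \emph{steps} $i=1,2,3$, in this order. In step $i$ we complete the set of open vertices of type $i$ with $f=r$. The maps $\iota_w$ are chosen in any way.
\end{construction}

\begin{proposition}\label{prop:building}
Construction~\ref{con:process} is well defined. When a vertex $w$ of type $i$ is to be completed, $\lk(w)$ has diameter at most $2m_i-1$, so that Lemma~\ref{lem:tree} applies to it. The union of all the stages is a building of type $D$ with links $\Pi_i$, in which $K$ is isometrically embedded.
\end{proposition}

\begin{proof}
We show by induction that, at the start of each round, the minimum $r$ exists and all complete vertices satisfy $f<r$.

First consider any stage in which $f$ is at most as large on complete vertices as on open ones. By Lemma~\ref{lem:angle}, its links have size bounded in terms of $\mathcal F$. So a ball of radius $R$ around a vertex lies in a subcomplex of bounded size. There are finitely many possibilities for this subcomplex together with its intersection with $K$. Hence the values of $f$ on the vertices of all such stages lie in one set $\mathcal R$, which has only finitely many elements below any bound. In particular the minimum $r$ exists.

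By Lemma~\ref{lem:monotone}, throughout the round the complete vertices satisfy $f\leq r$ and the open ones satisfy $f\geq r$. Moreover, no vertex newly acquires the value $r$. If $m_i\geq3$, then Lemma~\ref{lem:angle} bounds the diameter of $\lk(w)$ by $n_i+2\leq2m_i-1$. If $m_i=2$, then $i=1$ and we are in the first step. The strict form of that lemma then bounds the diameter by $3$. Thus all three steps can be performed. After them every open vertex has $f>r$, which completes the induction.

The values of $r$ increase strictly within $\mathcal R$, so they tend to infinity. The value of $f$ at a given vertex never increases, so every vertex is eventually completed. The union is simply connected, and it is a building by Fact~\ref{fact:local}. The assertion on $K$ is proved as in Lemma~\ref{lem:cat}.
\end{proof}

In the first round $r=\varepsilon$. So all candidates are completed in step $i_0$ of that round.

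\subsection{The marks}

We now define certain simplices to be \emph{marked}. In both cases the definition is local and does not refer to types. We begin with case (B), which is simpler.

\begin{definition}\label{def:germ}
Let $vw$ be an edge with complete endpoints. Its \emph{germ} consists of the pointed graphs $(\lk(v),w)$ and $(\lk(w),v)$, together with the natural bijection between the neighbours of their base points. Isomorphisms of germs may ignore types and may exchange the two graphs.

In case (B), fix a vertex $a\in\Pi_2$ of type $3$, a vertex $b\in\Pi_3$ of type $2$, and a bijection between their sets of neighbours. These data form a germ $\mu$. An edge is \emph{marked} if its germ is isomorphic to $\mu$.
\end{definition}

\begin{lemma}\label{lem:avoid}
Assume (B). Suppose we are given two pointed polygons whose base points have the same valency, and possibly one pair of neighbours which is required to correspond. Then some bijection between the two sets of neighbours meets this requirement and gives a germ not isomorphic to $\mu$.
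\end{lemma}

\begin{proof}
We may assume that the valency is $q_1+1$. There are then at least $q_1!$ bijections to choose from. A bijection giving $\mu$ is determined by isomorphisms from $\Pi_2$ and $\Pi_3$ onto the two polygons, in one of the two orders. There are at most $2\,|\Aut(\Pi_2)|\,|\Aut(\Pi_3)|$ such pairs of isomorphisms.
\end{proof}

In case (A) this count fails for small planes. For the Fano plane, all germs are isomorphic. We therefore look one step further out.

\begin{definition}\label{def:sign}
Assume (A). A vertex $v$ is \emph{surrounded} if it and all its neighbours are complete. A \emph{mirror} for an edge $vw$ is a graph isomorphism $\nu_w\colon\lk(v)\to\lk(w)$ which sends $w$ to $v$ and fixes every common neighbour of $v$ and $w$. A surrounded vertex is \emph{mirrored} if all its edges have mirrors.

Let $v$ be mirrored, and choose mirrors $\nu_w$. Let $V_1,V_2$ be the two classes of $\lk(v)$, and let $V_j^{(2)}$ be the set of ordered pairs of distinct elements of $V_j$. Let $O$ be the set of triangles $w_1w_2z$ with $w_j\in V_j$, with $w_1w_2$ an edge of $\lk(v)$, and with $z\neq v$. The triangles of $O$ containing $w_j$ correspond to the vertices $z$ at distance $2$ from $v$ in the plane $\lk(w_j)$. We therefore have bijections
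\[
\alpha_j\colon O\to V_j^{(2)},\qquad w_1w_2z\mapsto\bigl(w_j,\nu_{w_j}^{-1}(z)\bigr)\qquad(j=1,2).
\]
The incidence matrix of a finite projective plane is non-singular. Number each of $V_1,V_2$ from $1$ to $N=q^2+q+1$ so that its determinant is positive. Then $\alpha_2\alpha_1^{-1}$ becomes a permutation, and we call its sign the \emph{sign of $v$}. A vertex is \emph{marked} if it is mirrored and has sign $-1$.
\end{definition}

\begin{lemma}\label{lem:sign}
The sign of $v$ does not depend on the choices made.
\end{lemma}

\begin{proof}
Exchanging $V_1$ and $V_2$ transposes the matrix and inverts the permutation, so it changes nothing.

Two admissible numberings differ by permutations of $V_1$ and $V_2$ which have the same sign. A transposition of $V_j$ induces $2(N-2)+1$ transpositions of $V_j^{(2)}$. So the induced permutations of $V_1^{(2)}$ and $V_2^{(2)}$ also have the same sign.

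Two mirrors for $vw$ differ by an automorphism $g$ of $\lk(v)$ which fixes $w$ and its neighbours. By duality we may regard $w$ as a point, so that $g$ is a central collineation with centre $w$. We must show that $g$ permutes the points evenly. This is clear if $g$ has odd order. Otherwise, recall that all non-trivial cycles of $g$ on points have length equal to its order. A homology moves $q-1$ points on each of the $q+1$ lines through $w$. An elation moves $q$ points on each of $q$ such lines. In either case the number of points moved on each line is even, and hence so is the number of lines. These lines all contribute the same sign, so $g$ is even.
\end{proof}

\begin{proposition}\label{prop:marks}
Let $A$ be any set of candidates. The maps $\iota_w$ in Construction~\ref{con:process} can be chosen so that the resulting building has the following property. In case (A), the marked vertices are exactly the elements of $A$. In case (B), there is one marked edge at each element of $A$, and there are no other marked edges.
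\end{proposition}

\begin{proof}
We build each $\iota_w$ as in Lemma~\ref{lem:tree}. By Lemma~\ref{lem:cat}, the tree $\lk(w)$ contains at most one element of $A$. If it contains one, we take it as the root.

\smallskip\noindent\underline{Case (B)}. Each $v\in A$ is completed before any vertex of type $3$, and its link is thereby identified with $\Pi_2$. Let $v^*$ be the neighbour of $v$ corresponding to $a$. When we complete $v^*$, we send the root $v$ to $b$ and map its neighbours as prescribed by $\mu$. Then $vv^*$ is marked.

Consider any other edge $vw$, and let $w$ be the endpoint completed later. The germ of this edge is determined by the values of $\iota_w$ on $v$ and on its neighbours in $\lk(w)$. When we reach $v$ in the outward construction of $\iota_w$, only the images of $v$ and of its parent have been fixed among these. By Lemma~\ref{lem:avoid}, we can map the children of $v$ so that $vw$ is not marked.

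\smallskip\noindent\underline{Case (A)}. Each $v\in A$ has type $1$ and is completed before all its neighbours. Suppose we are completing a neighbour $w$ of $v$, of type $j$. By our labelling of points and lines, there is an isomorphism $\lk(v)\to\Pi_j$ which sends type $j$ to type $1$ and preserves the remaining type. We use it to define $\iota_w$ on the root $v$, which goes to the image of $w$, and on the neighbours of the root. This gives $vw$ a mirror.

In each step we first choose all the $\iota_w$ subject only to this rule, and we then correct signs. Let $Z$ be the set being completed, and let $v$ be a vertex which becomes surrounded in this step. We have $v\notin Z$. Indeed, a vertex of $Z$ acquires new triangles, and their other vertices remain open. So $v$ was already complete, and its open neighbours all belong to $Z$.

Suppose that $v$ is mirrored but has the wrong sign, that is, $+1$ if $v\in A$ and $-1$ if $v\notin A$. Pick a neighbour $w\in Z$ of $v$, and let $T$ be the tree $\lk(w)$. The $q+1\geq3$ neighbours of $v$ in $T$ have a different type from $w$, so they were already complete. They therefore have valency $q+1$ in $T$. By Lemma~\ref{lem:angle}, non-leaves of $T$ are at most $3$ edges apart. Hence at most one neighbour of $v$ is adjacent to a non-leaf other than $v$. Also, at most one neighbour lies in $A$. So $v$ has a neighbour $u\notin A$ in $T$ which is adjacent to two leaves $z,z'$ and to no non-leaf other than $v$. We exchange the values $\iota_w(z)$ and $\iota_w(z')$.

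This exchange keeps $v$ mirrored. It composes one of $\alpha_1,\alpha_2$ with a transposition and leaves the other unchanged, so it reverses the sign of $v$. It does not disturb the mirrors at elements of $A$, because $u\notin A$.

Nor does it affect any other vertex $v'$ which becomes surrounded in this step. Whether $v'$ is mirrored, and its sign, depend on $\iota_w$ only through the ball of radius $2$ around $v'$ in $T$, if $v'\in T$ at all. The only complete vertices within distance $2$ of $z$ or $z'$ in $T$ are $v$ and $u$. The vertex $u$ does not become surrounded, since $z$ remains open. Thus all the corrections can be made simultaneously.

Every vertex is eventually surrounded, and whether it is marked does not change afterwards. The elements of $A$ are mirrored with sign $-1$, and every other mirrored vertex has sign $+1$.
\end{proof}

\subsection{The Borel reduction}

\begin{construction}\label{con:reduction}
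For $x\in2^F$, put
\[
A_x=\{v_j(t): t\text{ a vertex of }\mathbb T,\ 1\leq j\leq c_x(t)\}.
\]
We let $\Delta_x$ be the building given by Proposition~\ref{prop:marks} for $A=A_x$, with the choices made as follows.

The group $F$ is left-orderable and acts freely on the vertices of $X_0$. So these vertices carry an $F$-invariant linear order. Fix also linear orders on the vertices of the $\Pi_i$. A vertex created when completing $w$ is named by the pair formed by $w$ and the corresponding vertex of $\Pi_i$. The new vertices of a step are placed after the old ones and are ordered lexicographically. Each choice in the proof of Proposition~\ref{prop:marks} is made at some vertex, among finitely many objects which these orders enumerate. We always take the first admissible one.
\end{construction}

\begin{theorem}\label{thm:rank3}
Assume (A) or (B). The map $x\mapsto\Delta_x$ is Borel, and the following are equivalent for $x,y\in2^F$:
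\begin{enumerate}[(i)]
\item $x$ and $y$ lie in the same $F$-orbit;
\item $\Delta_x\cong\Delta_y$;
\item $\Delta_x$ and $\Delta_y$ are isomorphic as simplicial complexes, ignoring types.
\end{enumerate}
In particular, isomorphism on $\Bld(D,\mathcal F)$ is universal.
\end{theorem}

\begin{proof}
All vertices have names in a fixed countable set. Each step is defined from the previous stage by computing distances and quantifying over countable sets, so it depends on $x$ in a Borel way. Enumerating the chambers gives a Borel map into $\Bld(D,\mathcal F)$.

An element $g\in F$ preserves $X_0$, the tree $K$, the types and the order, and it carries $A_x$ to $A_{gx}$. The construction uses nothing else. By induction on the steps, $g$ extends to an isomorphism $\Delta_x\to\Delta_{gx}$ which preserves types and orders. So (i) implies (ii), and (ii) clearly implies (iii).

Let $\phi\colon\Delta_x\to\Delta_y$ be a simplicial isomorphism. It permutes the types in a way that preserves the numbers $m_i$, and hence the numbers $n_i$. So $\phi$ is an isometry. It also preserves marks. By Proposition~\ref{prop:marks}, the marks of $\Delta_x$ fall into clusters indexed by the vertices $t$ of $\mathbb T$. The cluster of $t$ has $c_x(t)\geq1$ members, and they lie within $C'=C+\delta$ of $t$.

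Since $K$ is isometrically embedded, marks in the clusters of $t$ and $t'$ are at a distance which differs from $L\,d_{\mathbb T}(t,t')$ by at most $2C'$. Here $d_{\mathbb T}$ counts edges. As $L>4C'$, the distance between two marks determines $d_{\mathbb T}(t,t')$. Thus $\phi$ maps clusters onto clusters and induces an automorphism $\psi$ of $\mathbb T$ with $c_y\circ\psi=c_x$. Lemma~\ref{lem:colour} gives (i). The last assertion follows from Fact~\ref{fact:borel}.
\end{proof}

\begin{corollary}\label{cor:qi}
If $D$ is affine and (A) or (B) holds, then quasi-isometry on $\Bld(D,\mathcal F)$ is universal.
\end{corollary}

\begin{proof}
By \cite[Theorem~III]{KW}, quasi-isometric thick irreducible affine buildings of dimension at least $2$ are isometric after rescaling. Such an isometry is simplicial. Indeed, by thickness, the open chambers are the components of the set of points at which the building is a surface. So quasi-isometry coincides with isomorphism of $1$-skeleta, and we conclude by Theorem~\ref{thm:rank3} and Fact~\ref{fact:borel}.
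\end{proof}

\section{Buildings of arbitrary rank}

Let $D$ now have any finite rank and no rank $3$ residues of spherical type. Suppose that $J=\{1,2,3\}\subseteq S$ has finite labels, and that the restriction of $\mathcal F$ to $J$ satisfies (B). We extend each $\Delta_x$ to a building of type $D$. To do so we adapt Ronan's construction \cite{ronan} so that it starts from a residue instead of a chamber.

The group $W$ acts on the right on $Q=W_J\backslash W$. For $\omega\in Q$, let $|\omega|$ be the least length of an element of $\omega$, and put
\[
E(\omega)=\{s\in S:|\omega s|\leq|\omega|\}.
\]

\begin{fact}[{cf.\ \cite[\S2.3]{AB}}]\label{fact:cosets}
For $s\in S$, either $\omega s=\omega$ or $|\omega s|=|\omega|\pm1$. For $I\subseteq S$, each $W_I$-orbit in $Q$ has a unique shortest element $\omega_0$. Its stabiliser in $W_I$ is $W_{I_0}$ for a set $I_0\subseteq I$ which is conjugate to a subset of $J$. The resulting bijection from $W_{I_0}\backslash W_I$ to the orbit increases all lengths by $|\omega_0|$.
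\end{fact}

\begin{lemma}\label{lem:descents}
If $\omega\neq W_J$, then $E(\omega)$ has one or two elements and generates a finite group.
\end{lemma}

\begin{proof}
There is some $s$ with $|\omega s|<|\omega|$. Let $I\subseteq E(\omega)$ contain $s$ and have at most three elements. Then $I_0\neq I$, so $W_{I_0}$ is finite by our assumption on $J$. Consider the coset in $W_{I_0}\backslash W_I$ corresponding to $\omega$. Its longest element is shortened by every element of $I$. Hence $W_I$ is finite, and so $|I|\leq2$.
\end{proof}

\begin{construction}\label{con:relative}
We build a chamber system $\widehat\Delta_x$ over $S$, each chamber lying \emph{over} an element of $Q$. The chambers over $W_J$ are those of $\Delta_x$, and initially their panels with types outside $J$ are singletons. We treat the other elements of $Q$ in a fixed order of non-decreasing length. We maintain the following condition.
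\begin{itemize}
\item[$(*)$] Suppose that $\omega$ has been treated and that $s\in E(\omega)$. Then every chamber over $\omega$ or $\omega s$ lies in an $s$-panel of size $q_s+1$. If $\omega s=\omega$, this panel lies over $\omega$. Otherwise it has one chamber over $\omega s$ and $q_s$ chambers over $\omega$. All other panels are singletons.
\end{itemize}

\noindent\underline{Case 1}. $E(\omega)=\{s\}$. To the $s$-panel of each chamber over $\omega s$ we add $q_s$ new chambers over $\omega$.

\smallskip\noindent\underline{Case 2}. $E(\omega)=\{s,t\}$. Then $m=m_{st}$ is finite, and $\omega$ is the longest element of its $W_{\{s,t\}}$-orbit. Let $\omega_0$ and $I_0$ be as in Fact~\ref{fact:cosets}, so that $|I_0|\leq1$. Every element of the orbit other than $\omega_0$ and $\omega$ is shortened by one of $s,t$ and lengthened by the other.

By $(*)$, each existing $\{s,t\}$-residue over this orbit is therefore a tree. If $I_0=\emptyset$, it has the shape of the set of chambers of $\Pi_{st}$ at gallery distance at most $m-1$ from a chamber. Otherwise, it has the shape of the set of chambers at gallery distance at most $m-2$ from a panel whose type is in $I_0$.

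In either case the tree has diameter at most $2m-1$. We embed it in $\Pi_{st}$ by Lemma~\ref{lem:tree}, and we add the remaining chambers of $\Pi_{st}$ over $\omega$. These are the chambers at distance $m$ from the central chamber, or at distance $m-1$ from the central panel. So $(*)$ is preserved. The residue is now \emph{complete}, and it never changes again.

\smallskip
As in Definition~\ref{def:germ}, a $1$-panel is \emph{marked} if the germ formed by its $\{1,2\}$-residue and its $\{1,3\}$-residue is isomorphic to $\mu$. We choose the embeddings so that no $1$-panel outside $\Delta_x$ is marked. This is possible because the two residues of such a panel are completed at different times. When the second one is completed, the panel is already a vertex of full valency in the tree being embedded, and we apply Lemma~\ref{lem:avoid} to it.

Finally, we make all choices canonically as in Construction~\ref{con:reduction}, starting from the order on $\Delta_x$.
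\end{construction}

\begin{theorem}\label{thm:higher}
The map $x\mapsto\widehat\Delta_x$ is a Borel reduction of the shift relation on $2^F$ to isomorphism on $\Bld(D,\mathcal F)$.
\end{theorem}

\begin{proof}
If $m_{st}<\infty$, then every $\{s,t\}$-residue lies in $\Delta_x$ or is completed in Case 2, so it is a copy of $\Pi_{st}$. If $m_{st}=\infty$, then the $\{s,t\}$-residues are trees without leaves, by $(*)$ and Fact~\ref{fact:cosets}. So $\widehat\Delta_x$ is a connected chamber system of type $D$.

At the moment when the chambers over $\omega$ are added, each of them is adjacent only to chambers in its own $E(\omega)$-residue. This residue has rank at most $2$, and its old part is connected. Hence a closed gallery based in $\Delta_x$ can be pushed off the new chambers by replacements inside rank $2$ residues. By induction it can be pushed into $\Delta_x$, where it contracts. By Fact~\ref{fact:local}, $\widehat\Delta_x$ is a building.

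As in Theorem~\ref{thm:rank3}, the map is Borel, and every $g\in F$ extends to an isomorphism $\widehat\Delta_x\to\widehat\Delta_{gx}$. Conversely, $\Delta_x$ is the only $J$-residue of $\widehat\Delta_x$ which contains a marked $1$-panel. So an isomorphism $\widehat\Delta_x\to\widehat\Delta_y$ restricts to an isomorphism $\Delta_x\to\Delta_y$, and Theorem~\ref{thm:rank3} applies.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The upper bounds follow from Fact~\ref{fact:borel}. Clause (1) follows from case (A) of Theorem~\ref{thm:rank3}.

For (2), put $q_0=q_*^3$, with $q_*$ as in Lemma~\ref{lem:aut}. Number the three given vertices of $D$ as in Section~\ref{sec:rank3}. The polygons $\Pi_2$ and $\Pi_3$ have diameter at least $3$ and share the parameter $q_1$. By Fact~\ref{fact:polygons} we have $q_2,q_3\leq q_1^3$, so $q_1\geq q_*$. Thus (B) holds and Theorem~\ref{thm:higher} applies.

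Finally, let $D$ be irreducible and affine. Rank at least $4$ is Fact~\ref{fact:classification}, and type $\tilde A_2$ follows from (1). For types $\tilde C_2$ and $\tilde G_2$, apply (2) with a prime power $q\geq q_0$. As residues take $K_{q+1,q+1}$ and the classical planes, quadrangles and hexagons with both parameters equal to $q$.

In rank $2$ the buildings are trees, and the result is essentially known \cite{JKL}. Explicitly, join each vertex $t$ of $\mathbb T$ to the roots of $c_x(t)$ new infinite binary trees. In the resulting thick tree, $\mathbb T$ is the set of vertices of valency at least $4$, and the valency of $t$ determines $c_x(t)$. Lemma~\ref{lem:colour} completes the proof.
\end{proof}

\end{document}
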